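\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{claim}[lem]{\indent Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Equating the sizes of many induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for any $r$-edge-coloring of $K_n$ and any $\ell\ge2$, all but $(\ell\log n)^{C}$ vertices can be partitioned into $\ell$ sets of equal cardinality that induce exactly the same number of edges of each color, where $C$ depends only on $r$. This answers a question of Bollob\'as, Kittipassorn, Narayanan and Scott [European J. Combin. 49 (2015) 153--166], and allows the number of parts to be as large as a power of $n$.
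\end{abstract}

\section{Introduction}\label{Intro}
Throughout, graphs are finite and simple, and logarithms are to base 2. Let $g(n,r,\ell)$ be the largest integer $k$ such that every $r$-edge-coloring of $K_n$ has $\ell$ pairwise disjoint $k$-sets of vertices which, for each color, induce the same number of edges of that color. For $r=2$ this asks for $\ell$ disjoint induced subgraphs of a graph with the same order and the same size. Obviously $g(n,r,\ell)\le n/\ell$.

The case of two parts in a graph was raised by Caro and Yuster \cite{CY}. They proved that $\Omega(\sqrt n)\le g(n,2,2)\le n/2-\Omega(\log\log n)$, and that parts of order $n/2-o(n)$ exist in graphs with at most $n^{2-\alpha}$ edges, for fixed $\alpha>0$. Axenovich, Martin and Ueckerdt \cite{AMU} extended this to graphs with $o(n^2/\log^2n)$ edges. Bollob\'as, Kittipassorn, Narayanan and Scott \cite{BKNS} then showed that $g(n,2,2)=n/2-o(n)$, and asked about the general case.

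\begin{prob}[Bollob\'as, Kittipassorn, Narayanan and Scott \cite{BKNS}]\label{Prob}
Is it true that $g(n,r,\ell)=n/\ell-o(n)$ for all fixed $r$ and $\ell$?
\end{prob}

The proof in \cite{BKNS} rests on the fact that the two sides of a bipartition induce equally many edges if and only if they have the same degree sum. Thus, once the deleted vertices are fixed, the problem for two parts is linear. For three or more parts it is quadratic. In that case the best bound known to us is $g(n,r,\ell)=\Omega(n^{1/(2r-2)})$ for fixed $\ell$ and $r\ge2$, which follows from the Kneser graph argument of \cite{CY} together with the theorem of Alon, Frankl and Lov\'asz \cite{AFL}. We answer Problem \ref{Prob} affirmatively, with an error term that is polynomial in $\ell$ and $\log n$.

\begin{thm}\label{Main}
For every $r\ge1$ there is a constant $C=C(r)$ such that the following holds for all $n,\ell\ge2$. From any $r$-edge-coloring of $K_n$ one can delete at most $(\ell\log n)^{C}$ vertices and partition the rest into $\ell$ sets of equal cardinality which induce the same number of edges of each color. Consequently, $g(n,r,\ell)=(1-o(1))n/\ell$ whenever $2\le\ell\le n^{1/(2C)}$.
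\end{thm}

Our argument loosely resembles the way Liu and Zeng \cite{LZ} equate three degrees. They take vertices of nearly equal degree whose internal edges do no harm (a balanceable set, in the sense of Sun, Hou and Zeng). Either some outside vertices distinguish these in a controlled way, and deleting them removes the differences, or the neighborhoods are so rigid that counting finishes the proof. Our proof has a similar alternative for sets of vertices in place of single vertices, and we measure rigidity by rank, as in the work of Birch \cite{Bir} on systems of forms. The use of zero-sum arguments on adjacency vectors comes from Caro, Shapira and Yuster \cite{CSY}. Correcting an error by gadgets of decreasing size comes from \cite{BKNS}, and reserving a small structure for the final correction is the absorbing idea of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\medskip
\noindent\textbf{Notation}. Fix an $r$-edge-coloring of $K_n$ with vertex set $V$, where $n$ is large in terms of $r$. Put $L=\lceil\log n\rceil$ and $[k]=\{1,\ldots,k\}$. Implicit constants in Sections \ref{Tools} and \ref{Proof} depend only on $r$, and $\|\cdot\|$ is the Euclidean norm.

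Let $M(u,v)\in\Z^r$ be the $c$-th unit vector if $uv$ has color $c$, and let $M(v,v)=0$. Extend $M$ to a symmetric bilinear map $\R^V\times\R^V\to\R^r$, and identify sets with their indicator vectors. Then $e(A):=\frac12M(A,A)$ lists the numbers of edges of each color in $A$. For $\phi\in\R^r$, write $M_\phi=\langle\phi,M\rangle$.

A \emph{signed set} is a vector $y=A-A'$ with $A,A'\subseteq V$ disjoint. We call $A$ its positive part and $A'$ its negative part. Size, containment and disjointness of signed sets refer to the support $A\cup A'$. A \emph{test} is a function $f:V\to\Z$ with $|f|\le n$, extended linearly to $\R^V$. Every family of tests is assumed to contain the constant function 1. A signed set $y$ is \emph{$\cF$-null} if $f(y)=0$ for all $f\in\cF$. The \emph{tests of} a signed set $w$ are the $r$ coordinates of $v\mapsto M(v,w)$.

\section{Balanced blocks and related lemmas}\label{Tools}
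A \emph{$p$-block} is a sequence $A=(A_1,\ldots,A_p)$ of pairwise disjoint vertex sets, called its \emph{cells}. Unions of blocks are taken cell by cell. Call $A$ \emph{$\cF$-balanced} if every $A_i-A_j$ is $\cF$-null; in particular its cells then have equal size. For an integer $Q\ge1$, call $A$ \emph{$(\cF,Q)$-admissible} if the following conditions hold:
\begin{itemize}
\item[(A1)] $A$ is $\cF$-balanced and its cells are nonempty;
\item[(A2)] $f(A_i)\equiv0\pmod Q$ for all $f\in\cF$ and $i\in[p]$;
\item[(A3)] $e(A_1)\equiv\cdots\equiv e(A_p)\pmod Q$.
\end{itemize}

We begin with two known results and two elementary facts.

\begin{lem}[Erd\H os and Rado \cite{ER}]\label{Sunflower}
Every family of more than $h!(t-1)^h$ sets of size $h$ contains $t$ sets whose pairwise intersections all coincide.
\end{lem}

\begin{lem}[van Emde Boas and Kruyswijk; see {\cite[Theorem 1.1]{AGP}}]\label{Zero}
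Every sequence of at least $Q(1+(d-1)\ln Q)$ elements of $(\Z/Q\Z)^d$ has a nonempty subsequence with sum zero. In particular, $dQ^2$ elements suffice.
\end{lem}

\begin{lem}\label{Pigeon}
Let $x_1,\ldots,x_m\in\Z^b$, where $m\le n$, have entries of absolute value at most $n^2$. Put $h=4bL$.
\begin{itemize}
\item[(i)] If $m\ge h$, then the $x_k$ satisfy a nontrivial linear relation with coefficients in $\{0,\pm1\}$.
\item[(ii)] If $t\ge2$ and $m\ge2th^2$, then there are $t$ disjoint nonempty subsets of $[m]$, each of size at most $h$, over which the $x_k$ have the same sum.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof]
There are at most $(2n^3+1)^b<2^h$ distinct subset sums, which gives (i). In (ii) we have $\binom mh\ge(2th)^h>2^hh!(t-1)^h$. So more than $h!(t-1)^h$ sets of size $h$ have the same sum. Apply Lemma \ref{Sunflower} to them and remove the common intersection.
\end{proof}

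\begin{lem}\label{Lattice}
Let $x_1,\ldots,x_k\in\Z^r$ be linearly independent vectors of norm at most $H$, where $H\ge1$, and let $F$ be their span.
\begin{itemize}
\item[(i)] They generate a subgroup of index at most $H^r$ in $F\cap\Z^r$.
\item[(ii)] Every vector of $\Z^r\setminus F$ is at distance at least $H^{-r}$ from $F$.
\item[(iii)] If $x=\sum c_ix_i$, then $\max_i|c_i|\le H^r\|x\|$ and $\max_i|\langle x,x_i\rangle|\ge\|x\|/(rH^r)$.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof]
The parallelepiped spanned by independent integer vectors has volume at least 1, as its Gram determinant is a positive integer. Its volume is also at most the product of their norms. This gives (i) and (ii). The first bound in (iii) follows from (ii), applied to the span of all vectors but $x_i$. The second then follows from $\|x\|^2=\sum c_i\langle x,x_i\rangle$.
\end{proof}

For $U\subseteq V$ and $\phi\in\R^r$, let $\rk_\phi(U)$ be the largest order of a nonsingular submatrix $M_\phi[X,X']$ with $X,X'\subseteq U$ disjoint. This quantity is subadditive in $\phi$, and it drops by at most one when a vertex is removed from $U$. For a subspace $F\subseteq\R^r$, we say that $\cF$ \emph{confines $U$ to $F$} if every $\cF$-null signed set $A-A'$ in $U$ satisfies
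\[
e(A)-e(A')\in F\quad\text{and}\quad M(A-A',v)\in F\ \text{ for all }v\in U\setminus(A\cup A').
\]
The next two lemmas form the alternative described in the introduction.

\begin{lem}\label{Low}
If $\rk_\phi(U)\le k$ with $k\ge1$, then some family of at most $9r^2k^2$ tests confines $U$ to $\phi^\perp$.
\end{lem}
\begin{proof}[\bf Proof]
Let $X,X'$ attain $\rk_\phi(U)$, and put $N(u,v)=M_\phi[u,X']\,M_\phi[X,X']^{-1}M_\phi[X,v]$, with $N=0$ if the rank is zero. By maximality, $M_\phi(u,v)=N(u,v)$ for distinct $u,v\in U\setminus(X\cup X')$. Take the indicator functions of the vertices of $X\cup X'$, the tests of these vertices, and all products of two of the latter.

Let $y=A-A'$ be a null signed set in $U$. Then $y$ avoids $X\cup X'$, and $M_\phi(y,v)=0$ for $v\in X\cup X'$. Moreover, $\sum_uy_uN(u,v)=0$ for every $v$, and $\sum_uy_uN(u,u)=0$. Hence $M_\phi(y,v)=-y_vN(v,v)$ for $v\in U\setminus(X\cup X')$. This vanishes outside $A\cup A'$, and
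\[
2\langle\phi,e(A)-e(A')\rangle=M_\phi(y,A+A')=-\sum_vy_vN(v,v)=0.\qedhere
\]
\end{proof}

\begin{lem}\label{High}
Suppose that $\rk_\phi(U)\ge2m$, and that every $m$-set $S\subseteq U$ is assigned a nonzero signed set $y_S$ in $S$. Then $M_\phi(y_S,y_{S'})\ne0$ for some disjoint $m$-sets $S,S'\subseteq U$.
\end{lem}
\begin{proof}[\bf Proof]
Let $X,X'$ attain $\rk_\phi(U)$. A subspace of $\R^X$ of codimension at least $m$ meets some $m$-dimensional coordinate subspace trivially. So the $y_S$ with $S\subseteq X$ span a subspace of codimension less than $m$, and the same holds for $X'$. The restriction of $M_\phi$ to these two subspaces has rank at least $2m-2(m-1)>0$.
\end{proof}

\begin{lem}\label{Supply}
For all $b,Q\ge1$ and $p\ge2$ there is $m=(bpQL)^{O(1)}$ such that the following holds for every family $\cH$ of at most $b$ tests.
\begin{itemize}
\item[(i)] Every set of $m$ vertices contains an $(\cH,Q)$-admissible $p$-block.
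\item[(ii)] If $\rk_\phi(U)\ge m$, then $U$ contains disjoint $(\cH,Q)$-admissible $p$-blocks $A,B$, with at most $m$ vertices in total, such that $M(A_i,B_j)\equiv0\pmod Q$ for all $i,j$ and $M_\phi(A_1-A_2,B_1-B_2)\neq0$.
\end{itemize}
\end{lem}
\begin{proof}[\bf Proof]
Put $m'(b)=2pQ^{r+1}(4bL)^2$. By Lemma \ref{Pigeon}(ii), any $m'(b)$ vertices contain $pQ^{r+1}$ disjoint nonempty sets on which all tests agree. Unite them in groups of $Q$. Among the $pQ^r$ unions, some $p$ have the same value of $e$ modulo $Q$. This proves (i) for any $m\ge m'(b)$.

For (ii), let $t=rp^2Q^2$ and $m=2t\,m'(b+2prt)$. We choose $t$ pairs of blocks $(A^k,B^k)$ in turn, all disjoint. Each block has at most $m'(b+2prt)$ vertices, and is admissible for $\cH$ together with the tests of all cells of the earlier pairs. By Lemma \ref{High}, after exchanging $A_1^k$ and $A_2^k$ if necessary, we can ensure that $M_\phi(A^k_1-A^k_2,B^k_1-B^k_2)>0$.

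By Lemma \ref{Zero}, there is a nonempty $I\subseteq[t]$ with $\sum_{k\in I}M(A^k_i,B^k_j)\equiv0\pmod Q$ for all $i,j$. Let $A=\bigcup_{k\in I}A^k$ and $B=\bigcup_{k\in I}B^k$. The edge counts between cells from different pairs are divisible by $Q$ by (A2), and they cancel in $M(A_1-A_2,B_1-B_2)$ by (A1). So $A$ and $B$ are as required.
\end{proof}

We now define the structure that makes the final correction. A \emph{tuner of type $(\mu_1,\ldots,\mu_t)$} consists of a set $P$, its \emph{base}, and pairwise disjoint signed sets $y_1,z_1,\ldots,y_t,z_t$, its \emph{switches}. The negative parts of the switches lie in $P$ and the positive parts avoid $P$. We require that the \emph{states}
\[
S=P+\sum_{k}(\epsilon_ky_k+\epsilon'_kz_k),\qquad \epsilon,\epsilon'\in\{0,1\}^t,
\]
which are sets of vertices, satisfy
\[
e(S)=\alpha(\epsilon,\epsilon')+\sum_k\epsilon_k\epsilon'_k\mu_k
\]
for some affine function $\alpha$. The tuner is \emph{exact} if $\alpha$ is constant. Adding new vertices to the base changes only $\alpha$, so it gives a tuner of the same type. Put $\rho=8rL$.

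\begin{lem}\label{Grid}
Suppose that the type of a tuner lists each of $\mu_1,\ldots,\mu_t$ exactly $\rho^2$ times. Then there is an exact tuner of type $(\mu_1,\ldots,\mu_t)$ whose states are states of the given tuner, and whose switches are signed sums of its switches.
\end{lem}
\begin{proof}[\bf Proof]
Arrange the $\rho^2$ indices belonging to $\mu_1$ in a $\rho\times\rho$ grid. In each row, consider the $\{0,\pm1\}$-relations among the coefficients of the variables $\epsilon_k$ in $\alpha$. By Lemma \ref{Pigeon}(i), fewer than $\rho/2$ positions of the row occur in no such relation. The same holds in each column for the coefficients of the $\epsilon'_k$. Hence some position occurs both in a relation of its row and in a relation of its column. We may assume that it has coefficient $1$ in both.

Introduce new variables $\epsilon,\epsilon'\in\{0,1\}$. Substitute $\epsilon_k=\epsilon$ where the row relation has coefficient $1$, substitute $\epsilon_k=1-\epsilon$ where it has coefficient $-1$, and set $\epsilon_k=0$ elsewhere in the grid. Treat the $\epsilon'_k$ likewise using the column relation. Then $\alpha$ does not depend on $\epsilon,\epsilon'$. The row and the column share just one position, so the grid contributes $\epsilon\epsilon'\mu_1$ to the quadratic part. Do the same for $\mu_2,\ldots,\mu_t$.
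\end{proof}

The following lemma is the main source of exact equalities. It is important that the bound on the basis does not depend on $K$ or $N$.

\begin{lem}\label{Tuners}
There is $c=c(r)$ such that the following holds. Let $\cF$ be a family of $b$ tests confining $U$ to a subspace $E\ne\{0\}$, and let $K,N$ be positive integers. Suppose that $\rk_\phi(U)\ge(bLKN)^c$ for all $\phi\notin E^\perp$. Then there are a basis $\lambda_1,\ldots,\lambda_d\in\Z^r$ of $E$ with norms $(bL)^{O(1)}$, and $N$ vertex-disjoint tuners in $U$ with the following properties. Each has $(bLK)^{O(1)}$ vertices and $\cF$-null switches, and its type lists each vector $2^j\lambda_i$, for $i\in[d]$ and $1\le2^j\le K$, exactly $\rho^4$ times.
\end{lem}
\begin{proof}[\bf Proof]
Put $h=4(b+L^7)L$ and $T_0=N(hK)^{c'}$, where $c'$ is large in terms of $r$, and $c$ is large in terms of $c'$. Note that the hypothesis gives $n\ge(bLKN)^c$.

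For $\cG\supseteq\cF$ and $W\subseteq U$, let $\Lambda(\cG,W)\subseteq E\cap\Z^r$ be the group generated by all $M(y,z)$, where $y,z$ are disjoint $\cG$-null signed sets in $W$ of size at most $h$. These generators have norm at most $h^2$. If $|\cG|\le b+L^7$ and $|U\setminus W|\le LT_0$, then they span $E$ by Lemmas \ref{Pigeon}(i) and \ref{High}. In that case the index of $\Lambda(\cG,W)$ in $E\cap\Z^r$ is at most $h^{2r}$.

Start with $(\cG,W)=(\cF,U)$. As long as the group can be made smaller by adding at most $L^6$ tests and removing at most $T_0$ vertices, do so. Each such move at least doubles the index, so there are at most $2r\log h<L-1$ moves. We reach a pair $(\cG,W)$ for which no such move changes $\Lambda:=\Lambda(\cG,W)$.

\begin{claim}\label{Hit}
Let $(\cG',W')$ arise from $(\cG,W)$ by adding at most $L^6/2$ tests and removing at most $T_0/2$ vertices. Then every $\mu\in\Lambda$ with $\|\mu\|\le Kh^2$ equals $M(y,z)$ for some disjoint $\cG'$-null signed sets $y,z$ in $W'$ of size $(hK)^{O(1)}$.
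\end{claim}
\begin{proof}
Let $N_0=2^J-1$ be a sufficiently large number of size $(hK)^{O(1)}$. Let $D=(3h^2)^r$, which bounds the number of integer vectors of norm at most $h^2$. We construct a chain $\{0\}=\Lambda_0\subsetneq\Lambda_1\subsetneq\cdots$ ending in $\Lambda$, with $\Lambda_i=\Lambda_{i-1}+\Z\nu_i$ and $\|\nu_i\|\le h^2$. In each step we store at most $2J$ signed sets. At most $r$ steps increase the span. Every other step at least halves the index of the group among the integer points of its span. By Lemma \ref{Lattice}(i), there are therefore at most $r(1+2r\log h)\le L$ steps.

Suppose that $\Lambda_{i-1}\ne\Lambda$. Add to $\cG'$ the tests of all sets stored so far, at most $2rL^2$ in number, and remove their vertices from $W'$. By the choice of $(\cG,W)$, we can greedily find $3D^2N_0^2$ pairs $(y_k,z_k)$ of null signed sets of size at most $h$, all disjoint, with $M(y_k,z_k)\notin\Lambda_{i-1}$.

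Assume first that, for some $k$, at least $DN_0$ indices $k'$ satisfy $M(y_{k'},z_k)\notin\Lambda_{i-1}$. Then $N_0$ of these values equal one vector $\nu_i$. Split these $N_0$ indices into groups of sizes $1,2,\ldots,2^{J-1}$. Store $z_k$, and store the sum of the $y_{k'}$ over each group.

Otherwise, join distinct indices $k,k'$ when $M(y_{k'},z_k)$ or $M(y_k,z_{k'})$ lies outside $\Lambda_{i-1}$. This graph has average degree less than $2DN_0$, so it has an independent set of size $DN_0$. In this set, $N_0$ indices have the same value $\nu_i=M(y_k,z_k)$. Split them into groups as before. For each group, store the sum of the $y_k$ and the sum of the $z_k$.

In both cases, for every integer $t$ with $|t|\le N_0$, there are disjoint signed sums $y,z$ of the sets stored in step $i$, each of size at most $|t|h$, such that
\begin{align}\label{Scale}
M(y,z)\equiv t\nu_i\pmod{\Lambda_{i-1}}.
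\end{align}
Now go through the steps in reverse order, starting with the remainder $x=\mu$. At step $i$ we have $x\in\Lambda_i$, so $x\equiv t\nu_i\pmod{\Lambda_{i-1}}$ for some $t$. By Lemma \ref{Lattice}, we have $|t|\le h^{2r}\|x\|$ if the step increases the span, and we may take $|t|\le h^{2r}$ otherwise. Subtract from $x$ the vector $M(y,z)$ of \eqref{Scale}, whose norm is at most $t^2h^2$. There are at most $r$ steps of the first kind and at most $L\le h$ of the second. So $\|x\|$ and $|t|$ stay below $(hK)^{O(1)}$, with an exponent independent of $N_0$. We choose $N_0$ above this bound.

The final remainder is zero. Since $M$ vanishes between sets stored in different steps, the sum of the chosen $y$ and the sum of the chosen $z$ are as required.
\end{proof}

Choose a basis $\lambda_1,\ldots,\lambda_d$ of $E$ among the generators of $\Lambda$. The required type has $O(L^5)$ entries $\mu_k$. Apply Claim \ref{Hit} to these in turn, avoiding all vertices used before and adding the tests of the earlier switches of the same tuner. This gives switches with $M(y_k,z_k)=\mu_k$, while $M$ vanishes on every other pair of distinct switches. Let $P$ be the union of their negative parts. Expanding $e(S)=\frac12M(S,S)$ and using that the variables take values in $\{0,1\}$, we see that this is a tuner. We can repeat the construction $N$ times, since at most $T_0/2$ vertices are used in total.
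\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}
We first put one tuner into each part. We then cover almost all other vertices by a few large blocks, whose effects on the edge counts grow geometrically. Permuting the cells of these blocks makes the counts nearly equal, and the tuners remove the remaining error. The permutation step needs at least three cells. When $\ell=2$ we therefore perform it inside a small set and discard the third cells.

\begin{proof}[\bf Proof of Theorem \ref{Main}]
Choose integers $a_1,a_2,a_3,C$, each large in terms of $r$ and the preceding ones. No implicit constant below depends on them. We may assume that $n>(\ell\log n)^C$, as otherwise all vertices may be deleted. In particular, $n$ is large in terms of $r$.

Let $s_i=(\ell L)^{a_3^i}$ for $i\ge0$, and let $\Phi_i$ be the span of all $\phi$ with $\rk_\phi(V)\le s_i$. There is $i\le r$ with $\Phi_i=\Phi_{i+1}$. Put
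\[
s=s_i,\qquad E=\Phi_i^\perp,\qquad K=s^{a_1},\qquad T=s^{a_2}.
\]
Applying Lemma \ref{Low} to a suitable basis of $\Phi_i$, we obtain a family $\cF_0$ of $s^{O(1)}$ tests confining $V$ to $E$. Moreover,
\begin{align}\label{Rank}
\rk_\phi(V)>s^{a_3}\quad\text{for all }\phi\notin E^\perp.
\end{align}
If $E=\{0\}$, then Lemma \ref{Supply}(i) with $Q=1$ lets us cover all but $s^{O(1)}$ vertices by disjoint $\cF_0$-balanced $\ell$-blocks. The cells of their union are the desired sets. So assume that $E\ne\{0\}$.

\begin{claim}\label{Region}
There is a set $R_0$ of at most $2r^2T$ vertices with $\rk_\phi(R_0)\ge T$ for all $\phi\notin E^\perp$.
\end{claim}
\begin{proof}
Start with $U_0=\emptyset$. If $\rk_{\phi_i}(U_{i-1})<T$ for some $\phi_i\notin E^\perp$, use \eqref{Rank} to add at most $2rT$ vertices and obtain $U_i$ with $\rk_{\phi_i}(U_i)\ge rT$. If this happened $r+1$ times, then some $\phi_i$ would be a linear combination of at most $r$ later vectors. Each of these has rank less than $T$ on $U_i$, contradicting subadditivity.
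\end{proof}

Let $\cF$ consist of $\cF_0$ and the tests of $V$ and $R_0$.

\begin{claim}\label{Equal}
There are a basis $\lambda_1,\ldots,\lambda_d\in\Z^r$ of $E$ with norms $s^{O(1)}$, and $\ell$ disjoint exact tuners in $V\setminus R_0$ with $K^{O(1)}$ vertices in total, such that the following holds. Their switches are $\cF$-null, and each type lists every $2^j\lambda_i$ with $1\le2^j\le K$ exactly $\rho^2$ times. Their bases $P_1,\ldots,P_\ell$ form an $\cF$-balanced block, and $e(P_1)=\cdots=e(P_\ell)$.
\end{claim}
\begin{proof}
Let $k=K^{O(1)}$ be the bound on the number of vertices of one tuner in Lemma \ref{Tuners}. Put $h=4|\cF|L$, $t=\ell(hk)^{2r}$ and $N=2th^2$. By \eqref{Rank}, that lemma gives $N$ tuners in $V\setminus R_0$. By Lemma \ref{Pigeon}(ii), there are $t$ disjoint groups of at most $h$ tuners such that all tests in $\cF$ agree on the $t$ unions of their bases.

In each group, add all the other bases to the base of the first tuner, and apply Lemma \ref{Grid}. As the switches are $\cF$-null, the bases of the resulting $t$ exact tuners still form an $\cF$-balanced block. Each base has at most $hk$ vertices, so $\ell$ of them have the same value of $e$.
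\end{proof}

Let $Z$ be the vertex set of these $\ell$ tuners. Let $\Lambda$ be the group generated by $\lambda_1,\ldots,\lambda_d$, and let $Q=s^{O(1)}$ be its index in $E\cap\Z^r$. Put
\[
p=\max\{\ell,3\},\qquad
R=\begin{cases}V\setminus Z&\text{if }\ell\ge3,\\ R_0&\text{if }\ell=2,\end{cases}\qquad
R'=V\setminus(Z\cup R),\qquad \gamma=\frac1{32r^3p^2}.
\]
Thus $R\supseteq R_0$, and $R'=\emptyset$ if $\ell\ge3$.

\medskip
\noindent\emph{Building the large blocks.} We construct at most $5rL/\gamma$ disjoint \emph{large blocks}, one after another. Each starts empty and grows by the addition of \emph{small blocks}. A small block must be $(\cH,Q)$-admissible at the time it is added, where $\cH$ consists of
\begin{itemize}
\item $\cF$, and the tests of $Z$, of the bases $P_i$ and of the switches of the $\ell$ tuners;
\item the tests of the current cells of all large blocks, including the one under construction;
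\item the extra tests added at the drops defined below.
\end{itemize}
The first two items give at most $b_0=s^{O(1)}$ tests. For $0\le t\le r$, let $m_t$ be given by Lemma \ref{Supply} for $b_t,Q,p$, and put $b_{t+1}=b_t+9r^2m_t^2$. Let $m=\max_tm_t=s^{O(1)}$. Every small block will have at most $m$ vertices.

Let $U$ denote the currently unused part of $R$. We maintain a subspace $F$, initially $E$, such that $\cF$ and the extra tests confine $U$ to $F$. After $t$ drops, call $U$ \emph{rich} if $\rk_\phi(U)\ge m_t$ for all $\phi\notin F^\perp$. If some $\phi$ violates this, a \emph{drop} adds the tests given by Lemma \ref{Low} and replaces $F$ by $F\cap\phi^\perp$. There are at most $r$ drops, and $|\cH|\le b_t$ after $t$ of them. Drops are made only between large blocks.

For a block $A$, let $\xi_i(A)\in\R^V$ be $A_i$ minus the average of the cells. For a $p$-block $A$ and $v\in V$, define $q(A),\partial_v(A)\in(\R^r)^p$ by
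\[
q(A)_i=\frac12M(\xi_i(A),\xi_i(A))-\frac1{2p}\sum_{j=1}^pM(\xi_j(A),\xi_j(A)),\qquad \partial_v(A)_i=M(\xi_i(A),v).
\]
Permuting the cells permutes the $p$ components of both vectors. If $B$ is balanced for the tests of the cells of $A$, then
\begin{align}\label{Orth}
M(\xi_i(A),\xi_j(B))=0\quad\text{for all }i,j.
\end{align}
Hence $q$, like $\partial_v$, is additive over the small blocks of a large block.

Let $F^*=\{x\in F^p:\sum_ix_i=0\}$. If $A$ is a $p$-block in $U$ that is balanced for $\cF$ and the extra tests, then
\begin{align}\label{Conf}
q(A)\in F^*\quad\text{and}\quad \partial_v(A)\in F^*\ \text{ for all }v\in U\text{ outside }A.
\end{align}
The second assertion is immediate from confinement. For the first, note that for $i\ne j$
\[
q(A)_i-q(A)_j=\Big(1-\frac2p\Big)\big(e(A_i)-e(A_j)\big)-\frac1p\sum_{k\ne i,j}M(A_i-A_j,A_k)\in F.
\]

The next claim shows that $q$ can be pushed in any direction of $F^*$ without biasing any $\partial_v$. This is where $p\ge3$ is used.

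\begin{claim}\label{Step}
There is $\delta=s^{-O(1)}$ with the following property. If $U$ is rich and $0\ne\psi\in F^*$, then there is a random $(\cH,Q)$-admissible $p$-block $D$ in $U$, with at most $m$ vertices, such that $\Ex\,\partial_v(D)=0$ for all $v\in V$ and $\Ex\langle\psi,q(D)\rangle\ge\delta\|\psi\|$.
\end{claim}
\begin{proof}
By symmetry, assume that $\|\psi_1\|\ge\|\psi\|/p$. Consider the vectors $\nu=M(A_1-A_2,B_1-B_2)$ for the pairs $A,B$ given by Lemma \ref{Supply}(ii). They are integer vectors in $F$ of norm at most $m^2$, and they span $F$ because $U$ is rich. By Lemma \ref{Lattice}(iii), we can fix a pair with $|\langle\psi_1,\nu\rangle|\ge\|\psi\|/(prm^{2r})$.

For permutations $\pi,\sigma$ of $[p]$, the block $D$ with cells $D_i=A_{\pi(i)}\cup B_{\sigma(i)}$ is admissible. Put
\[
\Psi(\pi,\sigma)=\sum_{i=1}^p\big\langle\psi_i,M(\xi_{\pi(i)}(A),\xi_{\sigma(i)}(B))\big\rangle.
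\]
Then $|\Psi|\le\Psi_0:=pm^2\|\psi\|$, and $\Psi$ has average zero in each variable separately. Choose $(\pi,\sigma)$ with probability $(1+\Psi(\pi,\sigma)/\Psi_0)/(p!)^2$. Each of $\pi$ and $\sigma$ is then uniform. So $\Ex\,\xi_i(D)=0$, and the terms of $q(D)$ coming from $A$ alone or from $B$ alone have mean zero. Since $\sum_i\psi_i=0$, it follows that
\[
\Ex\langle\psi,q(D)\rangle=\Ex\Psi=\overline{\Psi^2}/\Psi_0,
\]
where the bar denotes the uniform average.

At least a $p^{-4}$ fraction of all pairs satisfy $\pi(1)=\sigma(1)=1$ and $\pi(2)=\sigma(3)=2$. For these, with $\pi'=\pi\circ(1\,2)$ and $\sigma'=\sigma\circ(1\,3)$, we have
\[
\Psi(\pi,\sigma)-\Psi(\pi',\sigma)-\Psi(\pi,\sigma')+\Psi(\pi',\sigma')=\langle\psi_1,\nu\rangle,
\]
as all terms with $i\ne1$ cancel. By the Cauchy--Schwarz inequality, $16\overline{\Psi^2}\ge p^{-4}\langle\psi_1,\nu\rangle^2$. The claim follows.
\end{proof}

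\begin{claim}\label{Grow}
There is $\Delta=s^{O(1)}$ with the following property. Given a target $x\in F^*$ of norm $\tau\ge1$, we can build a large block $A$ in $U$ on at most $\Delta\tau$ vertices such that $\|\partial_v(A)\|\le\Delta\sqrt\tau$ for all $v\in V$, and one of the following holds:
\begin{itemize}
\item[(a)] $\|q(A)-x\|\le\Delta$;
\item[(b)] $\|q(A)\|\le5\tau$, and the remaining set $U$ is not rich.
\end{itemize}
\end{claim}
\begin{proof}
Write $\psi=x-q(A)$. While $U$ is rich and $\|\psi\|>p^2m^4/\delta$, add to $A$ a random block $D$ from Claim \ref{Step}. We have $\|q(D)\|\le pm^2$ and
\[
\|\psi-q(D)\|\le\|\psi\|-\frac{\langle\psi,q(D)\rangle}{\|\psi\|}+\frac{\|q(D)\|^2}{2\|\psi\|}.
\]
So each step lowers $\|\psi\|$ by at least $\delta/2$ in conditional expectation. The process ends within $n$ steps. Its expected length is therefore at most $2\tau/\delta$, and the expected final value of $\|\psi\|$ is at most $\tau$. By Markov's inequality, with probability at least $1/2$ it ends within $8\tau/\delta$ steps and with $\|\psi\|\le4\tau$.

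Each of the $rpn$ coordinates of the vectors $\partial_v(A)$ is a martingale with increments at most $m$. By Azuma's inequality (see \cite{AS}), its value after $\lfloor8\tau/\delta\rfloor$ steps, or at the end if that comes earlier, exceeds $8m\sqrt{L\tau/\delta}$ in absolute value with probability at most $2n^{-4}$. Hence some outcome has all the required properties.
\end{proof}

Fix $\tau_0=s^{O(1)}$, at least 1, such that
\begin{align}\label{Tau}
\Delta+2m\Delta\sqrt\tau\le\gamma\tau\quad\text{for all }\tau\ge\tau_0.
\end{align}
Put $\tau_j=(1+\gamma)^j\tau_0$, and let $j^*$ be the first index with $\tau_{j^*}\ge T^{3/4}$.

We proceed in rounds $j=0,1,\ldots$. In round $j$, take an orthonormal basis of $F$. For each of its vectors $u$, apply Claim \ref{Grow} with the target
\[
\frac{\tau_j}{\sqrt2}\,(u,-u,0,\ldots,0).
\]
If (a) holds every time, the round is \emph{complete} and we move to round $j+1$. As soon as (a) fails, we declare the blocks of this attempt to be \emph{waste}, make a drop, and attempt round $j$ again. Waste blocks remain among the large blocks. If $\ell\ge3$, we stop when $F=\{0\}$. If $\ell=2$, we stop after round $j^*$.

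A complete round has $\tau_j\le pn^2+\Delta\le n^4$, and so $j\le4L/\gamma$. There are at most $r$ failed attempts. Thus the process ends, and the bound $5rL/\gamma$ holds with room for two more large blocks. Rounds $0,\ldots,j^*$ use at most $s^{O(1)}T^{3/4}\le T-m$ vertices. By Claim \ref{Region}, $U$ stays rich during these rounds, so they are completed with $F=E$ and without waste.

Next we build a large block $A^*$. Using Lemma \ref{Supply}(i), add small blocks, each with its cells in uniformly random order, until $|U|<m$. If $\ell=2$, there are $O(T)$ steps and the increments of $q(A^*)$ and $\partial_v(A^*)$ have mean zero. By Azuma's inequality, we may then assume that all these vectors have norm at most $s^{O(1)}\sqrt T$. Finally, if $\ell=2$, we cover all but fewer than $m$ vertices of $R'$ by small $2$-blocks, forming one last large block $A'$. For $\ell\ge3$, all terms involving $A'$ below are to be omitted.

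Let $Y$ be the set of uncovered vertices of $R\cup R'$, so $|Y|\le2m$. Put
\[
w=\frac1p(R\setminus Y)+\frac12(R'\setminus Y)\in\R^V,\qquad c(A)=q(A)+\big(M(\xi_i(A),w)\big)_{i\in[p]}
\]
for each large $p$-block $A$. Every small block is balanced for the tests of $V$, $R_0$ and $Z$, and hence for those of $R$ and $R'$. So $c(A)-q(A)$ is a linear combination of the $\partial_v(A)$, $v\in Y$, with coefficients in $[-1,0]$. This has the following consequences.
\begin{itemize}
\item[(B1)] $c(A)\in F^*$, where $F$ is the subspace at the time $A$ was built. For $\ell\ge3$ this follows from \eqref{Conf}, since $Y\subseteq U$ at all times. For $\ell=2$ it holds since $F=E$ throughout and $\cF$ confines $V$ to $E$.
\item[(B2)] By \eqref{Tau}, a block of the complete round $j$ has $c(A)$ within $\gamma\tau_j$ of its target. A waste block of round $j$ has $\|c(A)\|\le6\tau_j$.
\item[(B3)] $\|c(A^*)\|\le s^{O(1)}\sqrt T$. Indeed, $c(A^*)=0$ by (B1) if $\ell\ge3$.
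\end{itemize}

\medskip
\noindent\emph{Forming the parts.} An \emph{arrangement} is a choice of an order of the cells of each large $p$-block. Given an arrangement and $i\in[\ell]$, let $W_i$ be the union of the $i$-th cells of all large blocks. Then $W_i=w+\xi_i(A')+\sum_A\xi_i(A)$, where $A$ runs over the large $p$-blocks.

Every small block is balanced for the tests of the bases and switches. So every state $S$ of the $i$-th tuner satisfies
\begin{align}\label{Split}
e(S\cup W_i)=e(S)+M(S,w)+e(W_i).
\end{align}
For one arrangement, add $W_i$ to the base of this tuner and apply Lemma \ref{Grid}. This yields a state $S_i$ of the $i$-th tuner such that, for all integers $0\le t_1,\ldots,t_d\le K$, some state $S$ satisfies
\begin{align}\label{Tune}
e(S)+M(S,w)=e(S_i)+M(S_i,w)+\sum_{k=1}^dt_k\lambda_k.
\end{align}
This property does not depend on the arrangement. Put $V_i=S_i\cup W_i$ and $\beta_i=e(S_i)+M(S_i,w)$. Expand $e(W_i)$ using \eqref{Orth} and $\xi_2(A')=-\xi_1(A')$. We find that, up to a term independent of $i\in[\ell]$, the vector $e(V_i)$ equals
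\begin{align}\label{Count}
\beta_i+M(\xi_i(A'),w)+\sum_Ac(A)_i.
\end{align}

For every arrangement we also have
\begin{align}\label{Cong}
e(V_i)-e(V_1)\in\Lambda+Q\Z^r\quad\text{for all }i\in[\ell].
\end{align}
Indeed, $e(S_i)\in e(P_1)+\Lambda$ by Claim \ref{Equal}, and $M(S_i,W_i)\equiv0\pmod Q$ by (A2). Again by (A2), $e(W_i)$ is congruent modulo $Q$ to the sum of $e$ over the cells of small blocks contained in $W_i$. By (A3), the residue of this sum does not depend on $i$.

We now bound the first two terms of \eqref{Count}. Each $S_i-S_j$ is $\cF$-null, and $w$ vanishes on $Z$, so $\beta_i-\beta_j\in E$. Moreover, $w$ differs from a linear combination of $V$ and $R_0$ by a vector supported on $Z\cup Y$ with entries in $[-1,1]$. Hence $\|\beta_i-\beta_j\|\le K^{O(1)}$.

Suppose that $\ell=2$, and let $y_1,y_2,\ldots$ be the differences of the two cells of the small blocks of $A'$. Then $A'$ contributes $\sum_kM(y_k,w)$ to $e(V_1)-e(V_2)$. Formulas \eqref{Split} and \eqref{Count} remain valid if we exchange the two cells of any of these small blocks, which negates the corresponding term. Each $M(y_k,w)$ is a combination of the $M(y_k,v)$, $v\in Y$, with coefficients $-\frac12$ or $-\frac13$. So it lies in $E\cap\frac16\Z^r$ and has norm at most $2m^2$.

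By Lemma \ref{Zero}, all but fewer than $r(6Q)^2$ of these terms can be split into groups of at most $r(6Q)^2$ terms whose sums $x_1,x_2,\ldots$ lie in $Q\Z^r$. Exchanging the cells throughout a group preserves \eqref{Cong}. We choose the groups to exchange by the rounding argument of \cite{BG}. A vertex of the polytope $\{\theta:|\theta_k|\le1,\ \sum_k\theta_kx_k=0\}$ has at most $r$ coordinates other than $\pm1$. Rounding these gives signs with $\|\sum_k\pm x_k\|\le r\max_k\|x_k\|$. After the corresponding exchanges, $M(\xi_i(A'),w)$ is a vector of $E$ of norm $s^{O(1)}$.

Thus, for every $\ell$, there is $\eta\in E^*$ with $\|\eta\|\le K^{O(1)}$ such that the following holds for every arrangement. Up to a term independent of $i\in[\ell]$, the vector $e(V_i)$ is the $i$-th component of $\eta+\sum_Ac(A)$. Here we take $\eta_3=0$ if $\ell=2$. By (B3),
\begin{align}\label{Base}
\|\eta+c(A^*)\|\le T^{3/4}\le\tau_{j^*}.
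\end{align}

\begin{claim}\label{Arrange}
Some arrangement satisfies $\|\eta+\sum_Ac(A)\|\le7r^2p\tau_0$.
\end{claim}
\begin{proof}
Let $F_j$ be the subspace used in the complete round $j$, so $F_0\supseteq F_1\supseteq\cdots$. Put $\kappa=1/(2rp)$. We treat the complete rounds from the last to the first. We keep a running sum $x$ and a number $\Gamma$, initially $x=0$ and $\Gamma=r/\kappa$, such that $x\in F_j^*$ and $\|x\|\le\Gamma\tau_j$ when round $j$ is treated.

Just before treating round $j$, add to $x$ the vectors $c(A)$ of the waste blocks of round $j+1$, and increase $\Gamma$ by 12 for each of them. If $j=j^*$, also add $\eta+c(A^*)$ and increase $\Gamma$ by 1. By (B1), (B2) and \eqref{Base}, the two conditions are preserved. Every waste block is added at some point, since round 0 has none. There are at most $r^2$ waste blocks, so $\Gamma\le2r^2p+12r^2+1\le7r^2p$ throughout.

Now treat round $j$. For some basis vector $u$ of this round and some $i$, we have $|\langle x_i,u\rangle|\ge\|x\|/\sqrt{rp}$. As $\sum_ix_i=0$, we can permute the block belonging to $u$ so that its target has inner product at most $-\kappa\tau_j\|x\|$ with $x$. Permute the other blocks of the round so that their targets have nonpositive inner product with $x$. The permuted targets are mutually orthogonal, so their sum $z$ satisfies
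\[
\|x+z\|^2\le\|x\|^2-2\kappa\tau_j\|x\|+r\tau_j^2\le(\Gamma^2-\kappa\Gamma)\tau_j^2\le(\Gamma-\kappa/2)^2\tau_j^2.
\]
The middle inequality uses convexity in $\|x\|\in[0,\Gamma\tau_j]$ and $\kappa\Gamma\ge r$. Add the vectors $c(A)$ of this round to $x$. The new sum lies in $F_j^*$. By (B2) and $(\Gamma+r)\gamma\le\kappa/2$, its norm is at most
\[
(\Gamma-\kappa/2+r\gamma)\tau_j\le(1-\gamma)\Gamma\tau_j\le\frac{\Gamma\tau_j}{1+\gamma}.
\]
So the two conditions hold for round $j-1$. After round 0, we have $x=\eta+\sum_Ac(A)$ and the claimed bound.
\end{proof}

Fix such an arrangement. Each $e(V_i)-e(V_1)$ now lies in $E$ and has norm $s^{O(1)}$. By \eqref{Cong} and the definition of $Q$, it lies in
\[
E\cap(\Lambda+Q\Z^r)=\Lambda+Q(E\cap\Z^r)=\Lambda.
\]
By Lemma \ref{Lattice}(iii), its coordinates in the basis $\lambda_1,\ldots,\lambda_d$ are integers of absolute value at most $s^{O(1)}\le\lfloor K/2\rfloor$. Hence, by \eqref{Split} and \eqref{Tune}, the $i$-th tuner has a state $S_i'$ with
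\[
e(S_i'\cup W_i)=e(V_1)+\lfloor K/2\rfloor(\lambda_1+\cdots+\lambda_d).
\]
The sets $S_i'\cup W_i$, $i\in[\ell]$, are disjoint and induce the same number of edges of each color. They have equal cardinality because $\cF$ contains the constant test. Every vertex outside them lies in $Z\cup Y\cup R_0$, and
\[
|Z\cup Y\cup R_0|\le s^{a_3}\le(\ell L)^{a_3^{r+1}}\le(\ell\log n)^C.
\]
This proves Theorem \ref{Main}.
\end{proof}

\section{Concluding remarks}
For every fixed $\ell$, the number of deleted vertices in Theorem \ref{Main} must tend to infinity with $n$, because the construction of Caro and Yuster \cite{CY} adapts as follows. Take $t\ge2$ disjoint cliques of orders $n_j\equiv-1\pmod\ell$, with $n_1\ge2\ell t$ and $n_{j+1}\ge4\ell(n_1+\cdots+n_j)^2$, and add isolated vertices. Suppose that $\ell$ parts inducing equally many edges miss fewer than $(\ell-1)t$ vertices. Then some part contains at least $n_t/(2\ell)$ vertices of the largest clique. All parts must meet this clique equally, since the smaller cliques have too few edges to make up a difference. The same then holds for each smaller clique in turn. So at least $\ell-1$ vertices of every clique are missed, a contradiction. Consequently, for fixed $r,\ell\ge2$,
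\[
\Omega(\log\log n)\le n/\ell-g(n,r,\ell)\le(\log n)^{O(1)}.
\]
We have not tried to optimize the exponent, and we do not know the true order for any $\ell\ge3$.

Our argument uses in an essential way that edge counts are quadratic. Caro and Yuster \cite{CY} also studied pairs of induced subgraphs with equally many copies of a fixed graph, which suggests the following problem.

\begin{prob}
Let $k\ge3$ and $\ell\ge2$ be fixed. Does every $k$-uniform hypergraph on $n$ vertices contain $\ell$ disjoint vertex sets of the same cardinality $n/\ell-o(n)$ that induce the same number of edges?
\end{prob}

\end{document}
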